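\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ind}{\mathbb{I}}

\begin{document}

\title[A short proof of the concavity property]
{Minimal $L^2$ integrals at boundary points: a short proof of the concavity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof, in full generality, of Guan-Mi-Yuan's concavity theorem for minimal $L^2$ integrals related to modules at boundary points. Using the untwisted H\"ormander estimate, we write a holomorphic form on a sublevel set as a convex combination of two forms, and the bound on their norms is the three-point inequality that defines concavity.
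\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $\varphi$, let $\mathcal I(\varphi)$ be the multiplier ideal sheaf, whose sections are the holomorphic functions $f$ with $|f|^2e^{-\varphi}\in L^1_{\rm loc}$. Demailly's conjecture that $\mathcal I(\varphi)=\bigcup_{\epsilon>0}\mathcal I((1+\epsilon)\varphi)$ was settled by Guan-Zhou \cite{GZSOC}. To obtain a sharp effective form of this strong openness property, Guan \cite{G16} studied the minimal $L^2$ integrals on all sublevel sets at once, and found that they are concave in a suitable parameter. The concavity was later extended to measurable gains \cite{GY} and to weakly pseudoconvex K\"ahler manifolds \cite{GMY,XZ}. Bao-Guan-Yuan \cite{BGY} replaced ideals at inner points by modules at boundary points, and Guan-Mi-Yuan \cite{GMY2,GMY3} combined these generalizations.

The proof in \cite{GMY3} follows the scheme of \cite{G16}. It starts from an optimal estimate taken from \cite{GMY2}, of the kind obtained from a twisted Bochner-Kodaira inequality and a system of differential equations. An isomorphism of modules then gives a closedness property, which yields minimizing forms and the semicontinuity of the minimal integrals. Finally, a minimizing form is cut off in a shell whose width tends to zero. This bounds a Dini derivative, and a real-variable criterion gives the concavity.

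The sharp effectiveness result has other proofs, by Nguyen-Wang \cite{NW} through Hilbert bundles and by Takakura \cite{Tak} through a sharp division theorem. As for the concavity itself, Bao-Guan-Yuan \cite{BGY8} noted that a special case follows from Berndtsson's log-convexity of Bergman kernels, but they also showed that this log-convexity fails for general minimal $L^2$ integrals. We know of no proof of the general theorem outside the scheme above, which suggests the following question.

\begin{Question}
Does the three-point inequality for minimal $L^2$ integrals follow directly from H\"ormander's estimate?
\end{Question}

In this article, we show that it does. Beyond elementary complex analysis and measure theory, we use only the three classical facts stated in Section \ref{sec:classical}. No lemma of \cite{GMY2,GMY3} and no extension theorem is assumed.

\subsection{Main result: the concavity property}

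We work in the setting of \cite{GMY3}. Let $M$ be a connected complex manifold of dimension $n$ with canonical bundle $K_M$, and write $|g|^2:=\sqrt{-1}^{n^2}g\wedge\bar g$ for an $(n,0)$ form $g$. Let $X,Z\subset M$ be closed sets satisfying condition $(A)$:

I. For every coordinate neighborhood $U$, each $L^2$ holomorphic function on $U\setminus X$ extends holomorphically to $U$ with the same $L^2$ norm.

II. The set $Z$ is analytic, and $M\setminus(X\cup Z)$ is a K\"ahler manifold which is weakly pseudoconvex, i.e.\ has a smooth plurisubharmonic exhaustion function.

As usual, $X\cup Z\ne M$, plurisubharmonic functions are not identically $-\infty$, and monotonicity is meant in the weak sense. Applying I to constants shows that $X$ has measure zero.

Fix a holomorphic function $F\not\equiv0$, a plurisubharmonic function $\psi$, and a Lebesgue measurable function $\varphi$ on $M$ such that $\varphi+\psi$ is plurisubharmonic. For $T\in[-\infty,+\infty)$, put
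$$\Psi:=\min\{\psi-2\log|F|,-T\},$$
with $\Psi:=-T$ on $\{F=0\}$.

\begin{Definition}[\cite{GMY3}]\label{d:gain}
The class $\tilde P_{T,M,\Psi}$ consists of the positive functions $c$ on $(T,+\infty)$ such that

$(1)$ $c(t)e^{-t}$ is decreasing;

$(2)$ for each $t_0>T$ there is a closed set $E_0\subset Z\cap\{\Psi=-\infty\}$ such that $e^{-\varphi}c(-\Psi)$ is bounded away from zero on $K\cap\{\Psi<-t_0\}$ whenever $K\subset M\setminus E_0$ is compact.
\end{Definition}

Given $z_0\in M$, consider the holomorphic functions on the sets $\{\Psi<-t\}\cap V$, where $t\in\mathbb R$ and $V$ is a neighborhood of $z_0$. Identify two of them if they agree on a smaller set of this type. The classes $g_{z_0}$ form an $\mathcal O_{M,z_0}$-module $J(\Psi)_{z_0}$. Those for which $|g|^2e^{-\Psi-\varphi}$ is integrable on some such set form a submodule $I(\Psi+\varphi)_{z_0}$.

Let $Z_0\subset\bigcap_{t>T}\overline{\{\Psi<-t\}}$, and for each $z_0\in Z_0$ choose a submodule $J_{z_0}$ with $I(\Psi+\varphi)_{z_0}\subset J_{z_0}\subset J(\Psi)_{z_0}$. For holomorphic $(n,0)$ forms $g$ and $\tilde g$, we write
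$$g\sim\tilde g\quad\text{if}\quad (g-\tilde g)_{z_0}\in\mathcal O(K_M)_{z_0}\otimes J_{z_0}\ \text{ for all }z_0\in Z_0.$$
Fix a holomorphic $(n,0)$ form $f$ on $\{\Psi<-t_0\}\cap V$, for some $t_0\ge T$ and some open $V\supset Z_0$. For $t\in[T,+\infty)$, the \textbf{minimal $L^2$ integral} is
$$G(t):=\inf\left\{\int_{\{\Psi<-t\}}|g|^2e^{-\varphi}c(-\Psi):\ g\in H^0(\{\Psi<-t\},\mathcal O(K_M)),\ g\sim f\right\}.$$

We give a new proof of the main theorem of \cite{GMY3}.

\begin{Theorem}[Guan-Mi-Yuan]\label{t:main}
Let $c\in\tilde P_{T,M,\Psi}$ and $T_1\in(T,+\infty)$, and put $h(t):=\int_{T_1}^tc(s)e^{-s}ds$. Suppose that $G$ is finite at some point of $[T,+\infty)$. Then $G(h^{-1}(r))$ is a finite concave function of
$$r\in\left(\int_{T_1}^{T}c(s)e^{-s}ds,\ \int_{T_1}^{+\infty}c(s)e^{-s}ds\right).$$
Moreover, $\lim_{t\to T+0}G(t)=G(T)$ and $\lim_{t\to+\infty}G(t)=0$.
\end{Theorem}

\subsection{The main tool: a convex decomposition of holomorphic forms}

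Let $u$ and $\Phi$ be plurisubharmonic functions on an $n$-dimensional weakly pseudoconvex K\"ahler manifold $Y$. Fix real numbers $s_0<s_1<s_2$ and $p>0$. Let $w$ be a positive function on $\mathbb R$ which is increasing on $(-\infty,s_2]$ and satisfies $w(x)=w(s_2)e^{-p(x-s_2)}$ for $x\ge s_2$. Put
$$l:=\int_{s_0}^{s_1}w(x)dx,\qquad L:=\int_{s_1}^{+\infty}w(x)dx.$$
Forms defined on $\{u<s_1\}$ are extended by zero to $Y$.

\begin{Proposition}\label{p:split}
Let $f_1\in L^2_{\rm loc}(Y)$ be a holomorphic $(n,0)$ form on $\{u<s_1\}$ with
$$N:=\int_{\{u<s_1\}}|f_1|^2w(u)e^{-\Phi}<+\infty.$$
Then there are holomorphic $(n,0)$ forms $f_0$ on $\{u<s_1\}$ and $f_2$ on $Y$ such that $(l+L)f_1=Lf_0+lf_2$ on $\{u<s_1\}$ and
\begin{equation}\label{e:sharp}
L\int_{\{u<s_0\}}|f_0|^2w(u)e^{-\Phi}+l\int_Y|f_2|^2w(u)e^{-\Phi}\le(l+L)N.
\end{equation}
In addition, with a constant $C$ depending only on $w,s_0,s_1,s_2$ and $p$,
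\begin{equation}\label{e:rough}
\int_Y|f_2-f_1|^2e^{-\Phi-p\max\{u,0\}}\le CN.
\end{equation}
\end{Proposition}

Inequality \eqref{e:rough} keeps $f_0$ and $f_2$ in the class of $f_1$, so \eqref{e:sharp} becomes the three-point inequality for $G$ as $p\to+\infty$. Thus the concavity requires no minimizer of $G$, no semicontinuity and no derivative of $G$. The module structure of $J_{z_0}$ is needed only for the limit at $T$.

\begin{Remark}
Several devices in the proof are borrowed. Multiplying a minimal solution by a function, so that it becomes minimal for another weight, is due to Berndtsson-Charpentier \cite{BC}, and was applied to $L^2$ extension by Chen \cite{Chen} and B\l ocki \cite{Blocki}. Iterated integrals of the gain occur as weights in Guan-Zhou \cite{GZ}. The exponential tail of $w$ replaces a sublevel set, as in Berndtsson-Lempert \cite{BL} and \cite{GMY2}. Passing from modules to ideals through multiplication by $F^2$ comes from \cite{BGY,GMY2,GMY3}. A different splitting of holomorphic functions is used in \cite{Tak}. To our knowledge, the decomposition with the bound \eqref{e:sharp} is new.
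\end{Remark}

\section{Preparations}

\subsection{Three classical results}\label{sec:classical}

The first is H\"ormander's estimate for a smooth weight, with an error term.

\begin{Lemma}[see {\cite[Proposition 3.12]{Dem16}}]\label{l:hormander}
Let $(\Omega,\omega)$ be an $n$-dimensional complete K\"ahler manifold. Let a smooth function $\phi$, a continuous $(0,1)$ form $\sigma$ and a number $\epsilon>0$ satisfy
$$\ddbar\phi+\epsilon\omega\ge\sqrt{-1}\,\bar\sigma\wedge\sigma.$$
Denote by $\|\cdot\|_\phi$ the $L^2$ norm defined by $\omega$ and $e^{-\phi}$. Let $q$ be an $(n,0)$ form such that $\|q\|_\phi$ and $\|\sigma\wedge q\|_\phi$ are finite and $\bar\partial(\sigma\wedge q)=0$. Then there are forms $\xi$ and $\eta$ with
$$\sigma\wedge q=\bar\partial\xi+\sqrt\epsilon\,\eta,\qquad\|\xi\|_\phi^2+\|\eta\|_\phi^2\le\|q\|_\phi^2.$$
\end{Lemma}

This is the untwisted case of the cited result. Indeed, the ordinary Bochner-Kodaira-Nakano inequality gives $|\langle\sigma\wedge q,\tau\rangle_\phi|^2\le\|q\|_\phi^2(\|\bar\partial^*\tau\|_\phi^2+\epsilon\|\tau\|_\phi^2)$ for $\bar\partial$-closed $(n,1)$ forms $\tau\in\operatorname{Dom}\bar\partial^*$. Projection onto $\ker\bar\partial$ extends this to all of $\operatorname{Dom}\bar\partial^*$, and the Hahn-Banach theorem gives $\xi$ and $\eta$.

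\begin{Lemma}[\cite{Dem92}, see {\cite[Theorem 2]{BK}}]\label{l:regular}
Let $u$ be a locally bounded plurisubharmonic function on a Hermitian manifold $(Y,\omega_0)$. On any relatively compact open set, $u$ is the decreasing limit of smooth functions $u_j$ with $\ddbar u_j\ge-\epsilon_j\omega_0$, where $\epsilon_j\to0$.
\end{Lemma}

\begin{Lemma}[see \cite{GR}]\label{l:closed}
Let holomorphic functions $P_j$ converge uniformly to $P$ near a point $z_0$. If an ideal of $\mathcal O_{z_0}$ contains the germs of all $P_j$, then it contains the germ of $P$.
\end{Lemma}

\subsection{$L^2$ method}

Let $Y,u,\Phi,s_1$ be as in Proposition \ref{p:split}. We need H\"ormander's estimate for forms whose coefficients are Lipschitz functions of $u$. All the regularization in this article is done here.

Let $b\ge0$, $\alpha$ and $\beta$ be bounded Borel functions on $\mathbb R$, with $b=0$ on $(-\infty,x_0]$ for some $x_0<s_1$, and $\beta=0$ on $[s_1,+\infty)$. Let $\chi,\theta,\gamma$ be functions obtained by integrating
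\begin{equation}\label{e:data}
\chi''=b,\qquad\theta'=\alpha b,\qquad\gamma'=\beta b,\qquad\text{with }\chi'(x_0)=\gamma(s_1)=0.
\end{equation}
We use \eqref{e:data} as the definition of $\chi'',\theta',\gamma'$ at every point. This matters because level sets of $u$ may have positive measure.

\begin{Lemma}\label{l:L2}
Let $f_1\in L^2_{\rm loc}(Y)$ be a holomorphic $(n,0)$ form on $\{u<s_1\}$, and let $f_2$ be a holomorphic $(n,0)$ form on $Y$. Put
$$v:=\theta(u)f_2-\gamma(u)f_1,\qquad v':=\theta'(u)f_2-\gamma'(u)f_1,\qquad\phi:=\Phi+\chi(u).$$
Then, with the convention $0/0=0$,
\begin{equation}\label{e:L2}
\inf_{g\in H^0(Y,\mathcal O(K_Y))}\int_Y|v-g|^2e^{-\phi}\le\int_Y\frac{|v'|^2}{\chi''(u)}e^{-\phi}.
\end{equation}
\end{Lemma}

\begin{proof}
The right side equals $\int_Yb(u)|q|^2e^{-\phi}$, where $q:=\alpha(u)f_2-\beta(u)f_1$. We may assume that it is finite. Let $\omega_0$ be a K\"ahler metric and $\rho$ a smooth plurisubharmonic exhaustion function on $Y$.

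\medskip
\emph{Step 1. Reduction to bounded weights.}
Replacing $u$ by $\max\{u,x_0\}$ changes neither side. It is enough to prove \eqref{e:L2} for each $m\in\mathbb N$ with $Y$ and $\Phi$ replaced by $\Omega:=\{\rho<m\}$ and $\max\{\Phi,-m\}$. Indeed, this does not increase the right side. Forms $g_m$ which attain the new infima within $1/m$ are therefore bounded in $L^2_{\rm loc}$, and Montel's theorem and Fatou's lemma give \eqref{e:L2}. So we work on $\Omega$, with $u$ and $\Phi$ locally bounded on $Y$.

\medskip
\emph{Step 2. Reduction to smooth $b,\alpha,\beta$.}
Let $\mu$ be the sum of the Lebesgue measure on $\mathbb R$ and the image under $u$ of the volume measure of $\Omega$. By Lusin's theorem, $b,\alpha,\beta$ are $\mu$-almost everywhere limits of uniformly bounded sequences of smooth functions. We choose the approximants of $b$ nonnegative with compact support in $(x_0,+\infty)$, and those of $\beta$ with compact support in $(-\infty,s_1)$.

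Integrating \eqref{e:data} with $\chi(x_0)$ and $\theta(x_0)$ fixed, we get functions which converge locally uniformly to $\chi,\theta,\gamma$. The corresponding weights converge to $\phi$ uniformly on $\Omega$, and the corresponding forms converge to $v$ in $L^2(\Omega)$. Hence the left side of \eqref{e:L2} converges, and so does the right side by dominated convergence. We may thus assume that $b,\alpha,\beta$ are smooth and that $\beta=\gamma=0$ on $[s_1-\delta,+\infty)$ for some $\delta>0$.

\medskip
\emph{Step 3. Smoothing $u$ and $\Phi$.}
The K\"ahler metric $\omega:=\omega_0-\ddbar\log(m-\rho)\ge\omega_0$ is complete on $\Omega$. Take $u_j\downarrow u$ and $\Phi_j\downarrow\Phi$ near $\overline\Omega$ as in Lemma \ref{l:regular}. They are uniformly bounded on $\overline\Omega$. Define $v_j,q_j,\phi_j$ by using $u_j,\Phi_j$ in place of $u,\Phi$. The closed set $\{u_j\le s_1-\delta\}$ lies in $\{u<s_1\}$, so $v_j$ and $q_j$ are smooth near $\overline\Omega$. Since $\chi'(u_j)$ is nonnegative and uniformly bounded, there are $\epsilon_j\to0$ such that
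$$\bar\partial v_j=b(u_j)\bar\partial u_j\wedge q_j,\qquad\ddbar\phi_j+\epsilon_j\omega\ge b(u_j)\sqrt{-1}\,\partial u_j\wedge\bar\partial u_j.$$
Lemma \ref{l:hormander}, applied to $\sqrt{b(u_j)}\,\bar\partial u_j$ and $\sqrt{b(u_j)}\,q_j$, gives
$$\bar\partial(v_j-\xi_j)=\sqrt{\epsilon_j}\,\eta_j,\qquad\|\xi_j\|_{\phi_j}^2+\|\eta_j\|_{\phi_j}^2\le\int_\Omega b(u_j)|q_j|^2e^{-\phi_j}.$$
By dominated convergence, $v_j\to v$ in $L^2(\Omega)$ and the last integral tends to $\int_\Omega b(u)|q|^2e^{-\phi}$. Along a subsequence, $\xi_j$ has a weak limit $\xi$ in $L^2(\Omega)$, and $g:=v-\xi$ is holomorphic because $\sqrt{\epsilon_j}\,\eta_j\to0$. As $\phi_j\to\phi$ boundedly, $\xi_je^{-\phi_j/2}$ converges weakly to $\xi e^{-\phi/2}$. Therefore $\int_\Omega|v-g|^2e^{-\phi}\le\int_\Omega b(u)|q|^2e^{-\phi}$.
\end{proof}

\section{Proofs of Proposition \ref{p:split} and Theorem \ref{t:main}}

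We begin with the decomposition.

\begin{proof}[Proof of Proposition \ref{p:split}]
The letter $C$ denotes constants depending only on $w,s_0,s_1,s_2,p$.

\medskip
\emph{Step 1. The weight.}
Define
$$\kappa':=\frac wl\,\ind_{[s_0,s_1)}-\frac wL\,\ind_{[s_1,+\infty)},\qquad\kappa(x):=\int_{-\infty}^x\kappa',\qquad k(x):=\int_x^{+\infty}\kappa.$$
Thus $\kappa$ vanishes on $(-\infty,s_0]$, rises to $\kappa(s_1)=1$, and equals $\frac1L\int_x^{+\infty}w$ for $x\ge s_1$. The function $k$ is comparable to $e^{-p\max\{x,0\}}$. For $\chi:=-\log k$ we have
\begin{equation}\label{e:chi}
\chi'=\frac\kappa k,\qquad\chi''=(\chi')^2+\frac{\kappa'}k,
\end{equation}
where the second formula defines $\chi''$ at every point. We claim that
\begin{equation}\label{e:two}
wk\le L\kappa^2\ \text{ on }[s_1,+\infty),\qquad l\kappa^2+wk\le l+L\ \text{ on }(-\infty,s_1).
\end{equation}
The quotient $w/\kappa$ increases on $[s_1,s_2]$ and is constant on $[s_2,+\infty)$. So for $x\ge s_1$,
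$$\frac{w(x)}{\kappa(x)}k(x)\le\int_x^{+\infty}\frac w\kappa\,\kappa=L\kappa(x),$$
which is the first inequality. For $x<s_1$, the monotonicity of $w$ and the first inequality give
$$w(x)k(x)\le w(s_1)k(s_1)+\int_x^{s_1}w\kappa\le L+\frac l2\big(1-\kappa(x)^2\big),$$
which implies the second.

By \eqref{e:chi} and \eqref{e:two}, $\chi''\ge0$. Moreover, $\chi''$ is bounded, vanishes outside $[s_0,s_2]$, and has a positive lower bound on $[s_0,s_1)$. Put $\phi:=\Phi+\chi(u)$, so that $e^{-\phi}=k(u)e^{-\Phi}$.

\medskip
\emph{Step 2. The forms $f_0$ and $f_2$.}
Define
$$\gamma:=\frac{l+L}L\Big(\frac1k-\chi'\Big)\ind_{(-\infty,s_1)},\qquad\theta:=\chi'+\gamma,\qquad\zeta:=\frac\gamma\theta.$$
Since $\kappa(s_1)=1$, the functions $\gamma$ and $\theta$ are Lipschitz. Since $\theta$ is positive, and constant near $\pm\infty$, it lies between two positive constants. Hence $\zeta$ is a Lipschitz cut-off function, equal to $1$ on $(-\infty,s_0]$ and to $0$ on $[s_1,+\infty)$. We compute derivatives by the usual rules from \eqref{e:chi}. Then $\gamma'$ and $\zeta'$ are bounded and vanish outside $[s_0,s_1)$. So $\gamma',\theta',\zeta'$ are bounded multiples of $\chi''$, as Lemma \ref{l:L2} requires.

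We have
\begin{equation}\label{e:shell}
\int_{\{s_0\le u<s_1\}}|f_1|^2e^{-\Phi}\le\frac N{w(s_0)}.
\end{equation}
Lemma \ref{l:L2}, applied to the form $\zeta(u)f_1$, therefore shows that
$$\inf_{g\in H^0(Y,\mathcal O(K_Y))}\int_Y|g-\zeta(u)f_1|^2\theta(u)e^{-\phi}\le CN.$$
The forms $g$ for which this integral is finite make up a translate of the Hilbert space $\mathcal A$ of holomorphic $(n,0)$ forms in $L^2(Y,e^{-\phi})$. So the infimum is attained, and we let $f_2$ be the minimizer. Together with \eqref{e:shell}, the last bound gives \eqref{e:rough}. Define $f_0$ on $\{u<s_1\}$ by $(l+L)f_1=Lf_0+lf_2$.

Minimality says that
$$v:=\theta(u)\big(f_2-\zeta(u)f_1\big)=\theta(u)f_2-\gamma(u)f_1$$
is orthogonal to $\mathcal A$ in $L^2(Y,e^{-\phi})$. For this $v$, the left side of \eqref{e:L2} is thus $\int_Y|v|^2e^{-\phi}$, and the right side is finite by \eqref{e:rough} and \eqref{e:shell}. Hence
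\begin{equation}\label{e:Q}
\int_YQe^{-\Phi}\le0,\qquad\text{where}\quad Q:=k(u)\Big(|v|^2-\frac{|v'|^2}{\chi''(u)}\Big).
\end{equation}

\medskip
\emph{Step 3. A pointwise bound for $Q$.}
We omit the argument $u$ and ignore the null set $\{u=-\infty\}$. On $\{u\ge s_1\}$ we have $v=\chi'f_2$ and $v'=\chi''f_2$, so \eqref{e:chi} gives
\begin{equation}\label{e:outer}
Q=k\big((\chi')^2-\chi''\big)|f_2|^2=\frac wL|f_2|^2.
\end{equation}
On $\{u<s_1\}$, put $H:=f_2-f_0=\frac{l+L}L(f_2-f_1)$. Then
$$v=\chi'f_0+\frac Hk,\qquad v'=\chi''f_0+\chi'\frac Hk.$$
Where $s_0\le u<s_1$, the mixed terms of $|v|^2$ and $|v'|^2/\chi''$ are equal, and \eqref{e:chi} gives
$$Q=k\big((\chi')^2-\chi''\big)|f_0|^2+\frac{\chi''-(\chi')^2}{k\chi''}|H|^2=-\frac wl|f_0|^2+\frac w{l\kappa^2+wk}|H|^2.$$
Where $u<s_0$, we have $\kappa=0$ and $v'=0$, so $Q=\frac1k|H|^2=\frac w{l\kappa^2+wk}|H|^2$. Now use the second inequality in \eqref{e:two} and the identity
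$$\frac{|H|^2}{l+L}=\frac{|f_0|^2}l+\frac{|f_2|^2}L-\frac{l+L}{lL}|f_1|^2.$$
They show that on $\{u<s_1\}$,
$$Q\ge w\Big(\ind_{\{u<s_0\}}\frac{|f_0|^2}l+\frac{|f_2|^2}L-\frac{l+L}{lL}|f_1|^2\Big).$$
By \eqref{e:outer}, this also holds on $\{u\ge s_1\}$, where $f_1=0$. Inserting it in \eqref{e:Q} and multiplying by $lL$, we obtain \eqref{e:sharp}.
\end{proof}

We turn to the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
On $M':=M\setminus\{F=0\}$, the functions
$$u:=\psi-2\log|F|,\qquad\Phi:=(\varphi+\psi)-2\log|F|$$
are plurisubharmonic. The K\"ahler manifold $Y:=M'\setminus(X\cup Z)$ is weakly pseudoconvex: add $|F|^{-2}$ to a smooth plurisubharmonic exhaustion function of $M\setminus(X\cup Z)$. Its complement in $M$ has measure zero.

The function $a(x):=c(-x)e^x$ is positive and increasing on $(-\infty,-T)$. For $s\le-T$, put
$$D_s:=\{\Psi<s\}=\{z\in M':u(z)<s\},\qquad\|g\|_s^2:=\int_{D_s}|g|^2a(u)e^{-\Phi}.$$
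Then $G(-s)$ is the infimum of $\|g\|_s^2$ over the holomorphic forms $g\sim f$ on $D_s$. By restriction, $G$ is decreasing. Since $G$ is finite somewhere and $\{u=-\infty\}$ has measure zero, dominated convergence gives $\lim_{t\to+\infty}G(t)=0$.

\medskip
\emph{Step 1. The decomposition on $M$.}
The inclusions $I(\Psi+\varphi)_{z_0}\subset J_{z_0}$ show that, for holomorphic forms on $D_s$,
\begin{equation}\label{e:class}
\int_{D_s}|g-\tilde g|^2e^{-\Phi}<+\infty\quad\Longrightarrow\quad g\sim\tilde g.
\end{equation}
Moreover, for $s<-T$ and compact $K\subset M$, every holomorphic form $g$ on $D_s$ satisfies
\begin{equation}\label{e:local}
\int_{K\cap D_s}|g|^2\le C_{K,s}\|g\|_s^2.
\end{equation}
Near a point outside $E_0$, this is Definition \ref{d:gain}(2) with $t_0=-s$. A point of $E_0$ lies in the open set $D_s$. Near it, the maximum principle on small parallel discs whose boundaries avoid $Z$, and the mean value inequality, bound $g$ by a multiple of its $L^2$ norm on a compact subset of $D_s\setminus Z$. This reduces the second case to the first.

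Fix $s_0<s_1<s_2<-T$ and $p>0$, and take $w=a$ on $(-\infty,s_2]$. Let $f_1$ be a holomorphic form on $D_{s_1}$ with $\|f_1\|_{s_1}<+\infty$. By \eqref{e:local}, Proposition \ref{p:split} applies on $Y$. By \eqref{e:rough} and \eqref{e:local}, the form $f_2$ is square integrable near each point of $M'$. It therefore extends holomorphically to $M'$, first across $Z\setminus X$ and then across $X$. Consequently $f_0=f_1-\frac lL(f_2-f_1)$ extends to $D_{s_1}$. By \eqref{e:rough} and \eqref{e:class}, we have $f_0\sim f_1\sim f_2$.

\medskip
\emph{Step 2. Concavity.}
Taking the infimum over $f_1\sim f$ in \eqref{e:sharp}, we get
$$L\,G(-s_0)+l\,G(-s_2)\le(l+L)\,G(-s_1).$$
The right side is finite when $s_1$ is sufficiently negative, so $G$ is finite on $(T,+\infty)$. With $r_i:=h(-s_i)$, we have $l=r_0-r_1$ and $L=r_1-r_2+a(s_2)/p$. Letting $p\to+\infty$ yields
$$(r_1-r_2)\,G(h^{-1}(r_0))+(r_0-r_1)\,G(h^{-1}(r_2))\le(r_0-r_2)\,G(h^{-1}(r_1))$$
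for all $r_2<r_1<r_0$ in the range of $h$. Thus $G\circ h^{-1}$ is concave.

\medskip
\emph{Step 3. The limit at $T$.}
Let $B:=\lim_{t\to T+0}G(t)\le G(T)$. To prove $G(T)\le B$, we may assume $B<+\infty$. Choose $t_j\downarrow T$ with $T<t_j<-s_1$, and holomorphic forms $g_j\sim f$ on $D_{-t_j}$ with $\|g_j\|_{-t_j}^2\le B+1/j$. By \eqref{e:local}, Montel's theorem and Fatou's lemma, a subsequence converges locally uniformly on $D_{-T}$ to a holomorphic form $g$ with $\|g\|_{-T}^2\le B$. It remains to show that $g\sim f$.

Apply Step 1 with $p=1$ to $f_1=g_j|_{D_{s_1}}$, and put $P_j:=F^2f_2$. Then $P_j/F^2\sim f$, and \eqref{e:rough} becomes
\begin{equation}\label{e:P}
\sup_j\int_M\big|P_j-\ind_{D_{s_1}}F^2g_j\big|^2e^{-(\varphi+\psi)-\max\{\psi,\,2\log|F|\}}<+\infty.
\end{equation}
This weight is locally bounded away from zero on all of $M$. By \eqref{e:local}, the forms $P_j$ are bounded in $L^2_{\rm loc}(M)$. Hence they extend holomorphically across $\{F=0\}$, and a subsequence converges locally uniformly on $M$ to a form $P$. Fatou's lemma in \eqref{e:P} gives $\int_{D_{s_1}}|P/F^2-g|^2e^{-\Phi}<+\infty$, so $g\sim P/F^2$ by \eqref{e:class}.

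For $z_0\in Z_0$, trivialize $K_M$ near $z_0$ and consider the ideal
$$\{R\in\mathcal O_{M,z_0}:(R/F^2)_{z_0}\in J_{z_0}\}.$$
It contains every $P_j-P_1$, so it contains $P-P_1$ by Lemma \ref{l:closed}. Therefore $g\sim P/F^2\sim P_1/F^2\sim f$, and $G(T)\le B$.
\end{proof}

\end{document}
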